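\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\zo}{z^{\rm out}}
\newcommand{\zi}{z^{\rm in}}
\newcommand{\eps}{\varepsilon}

\title[Elastic waves guided by topography]{Cut-off and stop bands for elastic surface waves guided by topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether a local cylindrical deformation of a traction-free isotropic half-space guides a surface wave at low frequency, a question left open by Bonnet-Ben Dhia, Duterte and Joly. The answer does not depend on the shape: there is exactly one guided mode if the Lam\'e constant $\lambda$ is non-zero, and none if $\lambda=0$. The asymptotics of its speed is determined. For every $\lambda>0$ we also construct smooth deformations whose fundamental mode disappears and reappears any prescribed number of times as the wave number grows.
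\end{abstract}

\maketitle

\section{Introduction}

This paper concerns waves that travel along a ridge, a groove or a tunnel in a homogeneous isotropic elastic half-space. The body is $\Omega\times\R$, and its surface is free of traction. The cross-section $\Omega\subset\R^2$ is a \emph{local deformation} of the half-plane $\Pi:=\{(x,y)\colon y>0\}$, that is, a connected Lipschitz domain $\Omega\neq\Pi$ which coincides with $\Pi$ outside a bounded set. Holes and overhangs are allowed. The density and the shear modulus are normalised to one, and the other Lam\'e constant satisfies $\lambda>-2/3$.

Displacements $(u_1,u_2,\ii u_3)e^{\ii(kx_3-\omega t)}$ with wave number $k>0$ are governed by the self-adjoint operator $A_{k,\Omega}$ in $L^2(\Omega;\C^3)$ which represents the form $\int_\Omega W_k(u)$, $u\in H^1(\Omega;\C^3)$, where
\begin{equation}\label{W}
\begin{split}
W_k(u):={}&\lambda|\partial_xu_1+\partial_yu_2-ku_3|^2+2|\partial_xu_1|^2+2|\partial_yu_2|^2+2k^2|u_3|^2\\
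&+|\partial_yu_1+\partial_xu_2|^2+|\partial_xu_3+ku_1|^2+|\partial_yu_3+ku_2|^2 .
\end{split}
\end{equation}
This form is closed by Korn's inequality. The essential spectrum of $A_{k,\Omega}$ starts at $c_R^2k^2$, where $c_R$ is the speed of the Rayleigh wave; cf.\ \cite{BDJ99}. A \emph{guided mode} is an eigenfunction with eigenvalue $\omega^2<c_R^2k^2$, and $N(k,\Omega)$ denotes the number of such eigenvalues, counted with multiplicity. Embedded eigenvalues are not considered here.

Bonnet-Ben Dhia, Duterte and Joly \cite{BDJ99} proved that guided modes exist for particular geometries. They also showed that at low frequency no mode can exist except possibly the fundamental one, whose existence was left undecided. We settle this question for all shapes and all isotropic materials. Our results can be summarised as follows.

\begin{thm*}
Let $\Omega$ be a local deformation of $\Pi$. For all sufficiently small $k>0$ one has $N(k,\Omega)=1$ if $\lambda\ne0$, and $N(k,\Omega)=0$ if $\lambda=0$. For every $\lambda>0$ there are smooth local deformations, arbitrarily close to $\Pi$, for which the set $\{k>0\colon N(k,\Omega)\geq1\}$ has more than any prescribed number of components.
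\end{thm*}

Moreover, for $\lambda\neq0$ the speed of the fundamental mode differs from $c_R$ by a term of order $k^4$, whose coefficient is expressed through a static problem in $\Omega$. Precise statements are given in Theorems~\ref{thm:low} and~\ref{thm:stop}; Theorem~\ref{thm:high} adds the behaviour at high frequency.

The proofs are variational. Upper bounds come from a slowly modulated Rayleigh wave with a localised correction, in the manner of Goldstone and Jaffe \cite{GJ92}. Lower bounds use the surface impedance of the half-space, cf.\ \cite{BL85}, and a splitting into a near and a far field by De Giorgi's slicing argument. The stop bands are due to a second order term of variable sign; a term of this kind was found for area-preserving deformations of a Dirichlet strip in \cite{EV97}. Topographic waveguides have been studied since the early 1970s, see, e.g., \cite{BS72}. Further existence theorems for special cross-sections, including wedges, are contained in \cite{B11,K09,NNZ19}. For slowly varying surfaces we refer to the asymptotic theories in \cite{ACW07,FRW13}.

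\section{The threshold $c_R^2k^2$ and the Rayleigh wave}

This section provides the estimates for the flat surface which are used later on. By scaling, $A_{k,\Omega}$ is unitarily equivalent to $k^2A_{1,k\Omega}$, so we may work with wave number one. The coefficients in \eqref{W} are real, and fields are real-valued unless a Fourier transform is taken. We write $B_\rho$ for the open disc of radius $\rho$ centred at the origin.

Set $\gamma:=1/(\lambda+2)\in(0,3/4)$. Recall that $q:=c_R^2$ is the root in $(0,1)$ of Rayleigh's equation
\[
p^2=4ab,\qquad p:=2-q,\quad a:=\sqrt{1-\gamma q},\quad b:=\sqrt{1-q}.
\]
We use the abbreviations
\[
r:=\frac p{2b},\qquad \tau:=\frac q{2b},\qquad M:=\frac{4-q}{4b}=r+\frac\tau2,\qquad s:=\frac{2\lambda}{\lambda+2}=2-4\gamma .
\]
Rayleigh's equation, together with $p^2-q^2=4b^2$ and $a^2-b^2=(1-\gamma)q$, gives
\begin{equation}\label{alg}
r^2=\frac ab=1+\tau^2,\qquad a-b=\frac{q\tau}2,\qquad 4(1-\gamma)=q(1+r^2),\qquad s=qr^2-p .
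\end{equation}
The Rayleigh wave is the field $R:=(0,v,w)$, defined for all $y\in\R$ by
\[
v(y):=\tfrac2q\big(re^{-by}-ae^{-ay}\big),\qquad w(y):=\tfrac1q\big(2e^{-ay}-pe^{-by}\big).
\]
Thus $v(0)=r$ and $w(0)=1$. We put $\|R\|^2:=\int_0^\infty(v^2+w^2)\dd y$. The stresses of $R$ are
\begin{equation*}
\begin{gathered}
\sigma_1:=\lambda(v'-w)=-se^{-ay},\qquad
\sigma_2:=\sigma_1+2v'=\tfrac{2p}q\big(e^{-ay}-e^{-by}\big),\\
\sigma_3:=w'+v=-\tfrac{4a}q\big(e^{-ay}-e^{-by}\big).
\end{gathered}
\end{equation*}
They satisfy $\sigma_2'=\sigma_3-qv$ and $\sigma_3'=pw-\sigma_1$. In particular,
\begin{equation}\label{sigma0}
\sigma_1=-s+O(y),\qquad \sigma_2=-qry+O(y^2),\qquad \sigma_3=qr^2y+O(y^2),\qquad y\to0.
\end{equation}
For the bilinear form associated with $W_1$ the same two equations yield
\begin{equation}\label{div}
W_1(R,u)-qR\cdot u=\partial_x(\sigma_1u_1)+\partial_y(\sigma_2u_2+\sigma_3u_3).
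\end{equation}
Hence $W_1(R)-q|R|^2=G'(y)$, where
\begin{equation}\label{G}
G:=\sigma_2v+\sigma_3w=-\frac{4a(4-q)}{q^2}\big(e^{-ay}-e^{-by}\big)^2=-m_0y^2+O(y^3)
\end{equation}
and $m_0:=q^2r^2M>0$.

Let $\Omega$ be $\Pi$ or a local deformation of it. Denote by $\cD(\Omega)$ the space of fields in $H^1(\Omega;\R^3)$ with bounded support, and let $\cX(\Omega):=\cD(\Omega)+\R R$. The quadratic form
\[
Q_\Omega[u]:=\lim_{L\to\infty}\int_{\Omega\cap\{|x|<L\}}\big(W_1(u)-q|u|^2\big)
\]
is defined on $H^1(\Omega;\R^3)$, and also on $\cX(\Omega)$ because $\int_0^\infty G'=0$. If $\nu$ is the outer unit normal, then \eqref{div} shows that for $u\in\cX(\Omega)$
\begin{equation}\label{green}
Q_\Omega(R,u)=\int_{\partial\Omega}\big(\sigma_1\nu_1u_1+\sigma_2\nu_2u_2+\sigma_3\nu_2u_3\big).
\end{equation}
The integrand vanishes on the undeformed part of the boundary, so $Q_\Pi(R,\cdot)=0$.

For $K>0$ and $(\varphi,\psi)\in H^1(\R_+;\C^2)$ define
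\[
E_K[\varphi,\psi]:=\int_0^\infty\big(\lambda|\varphi'-K\psi|^2+2|\varphi'|^2+2K^2|\psi|^2+|\psi'+K\varphi|^2\big)\dd y .
\]
Boundary values at $y=0$ are marked by the subscript $0$.

\begin{lem}\label{lem:line}
There is $c>0$ such that for all $K>0$ and $(\varphi,\psi)\in H^1(\R_+;\C^2)$
\begin{align}
E_K[\varphi,\psi]-qK^2\|(\varphi,\psi)\|^2&\ge KM^{-1}|\varphi_0-r\psi_0|^2,\label{imp1}\\
E_K[\varphi,\psi]&\ge\tfrac{2K}{1+\gamma}\big(|\varphi_0|^2+|\psi_0|^2-2\gamma\operatorname{Re}\varphi_0\overline{\psi_0}\big),\label{imp0}\\
E_1[\varphi,\psi]-q\|(\varphi,\psi)\|^2&\ge c\|(\varphi,\psi)-\psi_0(v,w)\|^2_{H^1}.\label{gap}
\end{align}
\end{lem}

\begin{proof}
By scaling let $K=1$. For $t\in(0,1)$ put $a_t:=\sqrt{1-\gamma t}$ and $b_t:=\sqrt{1-t}$. The Euler--Lagrange system of $E_1-t\|\cdot\|^2$ has the solutions $(-a_t,1)e^{-a_ty}$ and $(1,-b_t)e^{-b_ty}$, whose boundary values span $\C^2$. The vector $(\lambda(\varphi'-\psi)+2\varphi',\psi'+\varphi)$ at $y=0$ equals $(2-t,-2a_t)$ for the first of them and $(-2b_t,2-t)$ for the second. Integration by parts therefore shows that on their span $E_1-t\|\cdot\|^2$ is the quadratic form in $(\varphi_0,\psi_0)$ with the matrix
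\[
Z(t)=\frac1{1-a_tb_t}\begin{pmatrix}tb_t&2a_tb_t-2+t\\2a_tb_t-2+t&ta_t\end{pmatrix}.
\]
This span is complementary to $H^1_0(\R_+;\C^2)$ and orthogonal to it with respect to $E_1-t\|\cdot\|^2$. On $H_0^1$ we have
\[
E_1[\varphi,\psi]=\|(\varphi,\psi)\|_{H^1}^2+(\lambda+1)\|\varphi'-\psi\|^2,
\]
so $E_1-t\|\cdot\|^2\geq(1-t)\|\cdot\|^2_{H^1}$ there. Finally,
\[
Z(q)=\frac1M\begin{pmatrix}1&-r\\-r&r^2\end{pmatrix},\qquad
Z(0):=\lim_{t\to0}Z(t)=\frac2{1+\gamma}\begin{pmatrix}1&-\gamma\\-\gamma&1\end{pmatrix}.
\]
This proves \eqref{imp1} and \eqref{imp0}. For \eqref{gap}, write $(\varphi,\psi)-\psi_0(v,w)$ as the sum of an element of $H_0^1$ and the decaying solution for $t=q$ with boundary values $(\varphi_0-r\psi_0,0)$.
\end{proof}

For $u\in H^1(\Pi;\C^3)$ let $\hat u(\xi,y)$ be the unitary Fourier transform in $x$. Put $K:=\sqrt{1+\xi^2}$ and make the unitary substitution
\begin{equation}\label{rot}
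\hat u_1=\ii(\xi\psi+\chi)/K,\qquad \hat u_2=\varphi,\qquad \hat u_3=(\psi-\xi\chi)/K .
\end{equation}
Then $Q_\Pi[u]=\int_\R Q^\xi[\varphi,\psi,\chi]\dd\xi$, where
\begin{equation}\label{fibre}
Q^\xi[\varphi,\psi,\chi]:=E_K[\varphi,\psi]+\|\chi'\|^2+K^2\|\chi\|^2-q\|(\varphi,\psi,\chi)\|^2\ \ge\ q\xi^2\|(\varphi,\psi,\chi)\|^2
\end{equation}
by \eqref{imp1}. The Rayleigh amplitude of a field $u$ is the function
\[
f_u(x):=\|R\|^{-2}\int_0^\infty u(x,y)\cdot R(y)\dd y .
\]

\begin{lem}\label{lem:half}
There is $c>0$ such that for all $u\in\cX(\Pi)$
\begin{equation}\label{half}
Q_\Pi[u]\ge q\|\partial_xu\|^2\ge q\|R\|^2\|f_u'\|^2
\quad\text{and}\quad
Q_\Pi[u]\ge c\|u-f_uR\|^2_{H^1(\Pi)} .
\end{equation}
In particular, for every $x_0\in\R$ and every disc $B$ there is $C$ such that
\begin{equation}\label{loc}
\|u\|^2_{H^1(\Pi\cap B)}\le C\,Q_\Pi[u]\qquad\text{whenever }f_u(x_0)=0 .
\end{equation}
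\end{lem}

\begin{proof}
No term in \eqref{half} changes when a multiple of $R$ is added to $u$, so let $u\in\cD(\Pi)$. The first assertion follows from \eqref{fibre}.

Put $u^\perp:=u-f_uR$ and $Y^2:=\|u^\perp\|^2+\|\partial_yu^\perp\|^2$, and sort the terms of $Q_\Pi[u]$ by the number of $x$-derivatives. The terms with none are bounded below by $cY^2$, by \eqref{gap} and $q<1$. Those with two are non-negative. The others are
\[
2\int_\Pi\big(\lambda\,\partial_xu_1(\partial_yu_2-u_3)+\partial_xu_2\,\partial_yu_1+u_1\partial_xu_3\big).
\]
Insert $\partial_yu_2-u_3=f_u(v'-w)+\partial_yu_2^\perp-u_3^\perp$ and integrate by parts in $x$ in the term containing $f_u$. Since $u_1=u_1^\perp$, the expression is $O(\|\partial_xu\|\,Y)$. Thus $cY^2\le Q_\Pi[u]+C\|\partial_xu\|\,Y$. Together with the first assertion and $\|\partial_xu^\perp\|\leq\|\partial_xu\|$ this gives the second one. The two assertions imply \eqref{loc}.
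\end{proof}

Let $\Omega$ be a local deformation, and let $\zeta_1^2+\zeta_2^2=1$ be a smooth partition of unity in which $\zeta_1$ is supported in a disc $B$ and equals one near the deformation. The IMS localisation formula and $Q_\Omega[\zeta_2u]=Q_\Pi[\zeta_2u]\geq0$ give $Q_\Omega[u]\ge-C\|u\|^2_{L^2(\Omega\cap B)}$. By Rellich's theorem the spectrum of $A_{1,\Omega}$ below $q$ is therefore discrete. Consequently, $N(1,\Omega)$ is the supremum of the dimensions of subspaces of $H^1(\Omega;\R^3)$ on which $Q_\Omega$ is negative definite.

The next lemma turns elements of $\cX(\Omega)$ into admissible trial fields. The correction $\theta'w$ in its proof corresponds to the associated vector in \cite{NNZ19}.

\begin{lem}\label{lem:trial}
Let $z\in\cD(\Omega)$, and suppose that the support of $z$ and the deformation lie in $\{|x|<L\}$. For $\eta\in(0,1)$ there is $u_\eta\in H^1(\Omega;\R^3)$, equal to $R+z$ for $|x|<L$, such that
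\[
Q_\Omega[u_\eta]=Q_\Omega[R+z]+q\|R\|^2\eta+O(\eta^2),\qquad
\int_{\Omega\cap\{|x|>L\}}|u_\eta|^2=\frac{\|R\|^2}\eta+O(1).
\]
The remainders depend only on $L$ and $\lambda$.
\end{lem}

\begin{proof}
For $\theta\in H^2(\R)$ let $R_\theta:=(\theta'(x)w(y),\theta(x)v(y),\theta(x)w(y))$. Substitution into \eqref{W} gives
\[
Q_\Pi[R_\theta]=\|\theta'\|^2\int_0^\infty\big(\sigma_3^2-2\sigma_1w+(4-q)w^2\big)\dd y+(\lambda+2)\|\theta''\|^2\|w\|^2 .
\]
The integral equals $q\|R\|^2$, as one sees by adding the identities
\[
\int_0^\infty(\sigma_3w'-\sigma_1w+pw^2)\dd y=0,\qquad
\int_0^\infty(\sigma_3v-\sigma_1w+2w^2)\dd y=q\|R\|^2 .
\]
The first follows from $\sigma_3'=pw-\sigma_1$. The second holds because the non-negative function $K\mapsto E_K[v,w]-qK^2\|R\|^2$ vanishes at $K=1$, and hence so does its derivative.

Now fix a smooth function $\vartheta\geq0$ which vanishes on $[-L,L]$ and equals $|x|$ for large $|x|$. For $\theta:=e^{-\eta\vartheta}$ we have $\|\theta\|^2=\eta^{-1}+O(1)$, $\|\theta'\|^2=\eta+O(\eta^2)$ and $\|\theta''\|^2=O(\eta^2)$. The field $u_\eta:=R_\theta+z$ satisfies $Q_\Omega[u_\eta]=Q_\Omega[R+z]+Q_\Pi[R_\theta]$, and the claim follows.
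\end{proof}

\section{Discrete spectrum of $A_{k,\Omega}$ for small $k$}

We now fix a local deformation $\Omega$ and determine its guided modes as $k\to0$. After a dilation we may assume that $\Omega$ and $\Pi$ coincide outside $B_{1/2}$. Constants may depend on $\Omega$ and $\lambda$, but not on $k$.

The shape enters through the dilation invariant static energy $S_\Omega[u]:=\int_\Omega W_0(u)$ and the number
\begin{equation}\label{P}
\cP(\Omega):=\sup_{0\neq u\in\cD(\Omega)}\ \frac1{S_\Omega[u]}\Big(\int_{\partial\Omega}\nu_1u_1\Big)^2 .
\end{equation}
This is the compliance of $\Omega$ under the boundary load $(\nu_1,0,0)$. The measure $\nu_1$ on $\partial\Omega$ is the distribution $-\partial_x(1_\Omega-1_\Pi)$, so it has compact support and $\int_{\partial\Omega}\nu_1=0$. Two lemmas prepare the proof of the theorem.

\begin{lem}\label{lem:static}
One has $0<\cP(\Omega)<\infty$, and $\|\nabla u\|^2\le CS_\Omega[u]$ for all $u\in\cD(\Omega)$. If $u$ vanishes outside $B_\rho$ with $\rho\ge4$, then
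\begin{equation}\label{fried}
\|u\|_{L^2(\Omega)}\le C\rho\|\nabla u\|,\qquad \|u\|_{L^2(\partial\Omega\cap B_1)}\le C(\log\rho)^{1/2}\|\nabla u\| .
\end{equation}
\end{lem}

\begin{proof}
Let $U:=(u_1,u_2)$, and let $e(U)$ be its symmetrised gradient. Since $\lambda>-1$, the form $S_\Omega[u]$ is equivalent to $\|e(U)\|^2+\|\nabla u_3\|^2$. The set $D:=\Omega\cap B_2$ is a bounded connected Lipschitz domain. By Korn's inequality \cite[Chapter I]{OSY92} there is an infinitesimal rigid motion $U_0$ with $\|U-U_0\|_{H^1(D)}\le C\|e(U)\|$.

Fix a smooth function $\zeta$ with $\zeta=0$ on $B_1$ and $\zeta=1$ outside $B_2$. The field $V:=U_0+\zeta(U-U_0)$ is defined on $\Pi$, has bounded support, and satisfies $\|e(V)\|_{L^2(\Pi)}\le C\|e(U)\|$. Korn's second inequality on half-discs, rescaled to radii tending to infinity, gives $\|\nabla V\|\le C\|e(V)\|$. As $V=U_0$ on $\Pi\cap B_1$ and $V=U$ outside $B_2$, we obtain $\|\nabla U\|\le C\|e(U)\|$.

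Along each radial ray in $\Pi\setminus B_1$ one has $|u(t)|^2\le\log(\rho/t)\int_1^\rho|\partial_{t'}u|^2t'\dd t'$ for $1<t<\rho$. Integration gives
\[
\|u\|_{L^2(\Pi\setminus B_1)}\le C\rho\|\nabla u\|,\qquad \|u\|_{L^2(D\setminus B_1)}\le C(\log\rho)^{1/2}\|\nabla u\| .
\]
The Poincar\'e and trace inequalities on $D$ then yield \eqref{fried}. They also show that $\cP(\Omega)<\infty$, because the mean value of $u_1$ over $D$ may be subtracted in the boundary integral in \eqref{P}. If $\cP(\Omega)=0$, then $\partial_x1_\Omega=0$, which forces $\Omega=\Pi$.
\end{proof}

For $k<1$ the functional $\ell(u):=f_u(1)$ is defined on $\cX(k\Omega)$ and continuous on $H^1(k\Omega;\R^3)$, and $\ell(R)=1$. A field on $\Pi$ which is constant in $\Pi\cap B_k$ will also be regarded as a field on $k\Omega$, with the same constant value in $k\Omega\cap B_k$.

\begin{lem}\label{lem:split}
Let $k$ be sufficiently small. Every $z\in\cX(k\Omega)$ with $\ell(z)=0$ can be written as $z=\zo+\zi$, where $\zo\in\cX(\Pi)$ is constant in $\Pi\cap B_k$ and $\zi\in\cD(k\Omega)$ vanishes outside $B_{1/2}$, in such a way that with $\cE:=Q_\Pi[\zo]+S_{k\Omega}[\zi]$
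\begin{align}
\big|Q_{k\Omega}[z]-\cE\big|&\le C|\log k|^{-1}\cE,\label{split1}\\
\Big|Q_{k\Omega}(R,z)+s\int_{\partial(k\Omega)}\nu_1\zi_1\Big|&\le Ck^{7/4}\cE^{1/2}.\label{split2}
\end{align}
\end{lem}

\begin{proof}
Consider the half-annuli $T_\rho:=\Pi\cap(B_{2\rho}\setminus B_\rho)$ with $\rho=2^jk^{1/2}\le k^{1/4}$, $j=0,1,\dots$ They are disjoint subsets of $k\Omega\cap B_{1/2}$, and there are at least $c|\log k|$ of them. For one of them, therefore,
\begin{equation}\label{slice}
\|\nabla z\|^2_{L^2(T_\rho)}\le C|\log k|^{-1}\|\nabla z\|^2_{L^2(k\Omega\cap B_1)} .
\end{equation}
Let $\bar z$ be the mean value of $z$ over this $T_\rho$. With $\zeta$ as in the previous proof put
\[
\zo:=\bar z+\zeta(\cdot/\rho)(z-\bar z),\qquad \zi:=\big(1-\zeta(\cdot/\rho)\big)(z-\bar z).
\]
Then $\ell(\zo)=0$, so \eqref{loc} and Lemma~\ref{lem:static} give
\[
\|\zo\|^2_{H^1(\Pi\cap B_1)}+\|\nabla\zi\|^2\le C\cE .
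\]
In particular, the right-hand side of \eqref{slice} is at most $C|\log k|^{-1}\cE$. By the Poincar\'e inequality on $T_\rho$,
\begin{equation}\label{cross}
\|\nabla\zo\|^2_{L^2(T_\rho)}+\|\nabla\zi\|^2_{L^2(T_\rho)}\le C|\log k|^{-1}\cE .
\end{equation}
The embedding $H^1(\Pi\cap B_1)\subset L^4(\Pi\cap B_1)$ yields $\|\zo\|^2_{L^2(\Pi\cap B_{2\rho})}\le C\rho\,\cE$. Since $\zo=\bar z$ in $B_\rho$, it follows that
\begin{equation}\label{mean}
|\bar z|^2\le C\rho^{-1}\cE\le Ck^{-1/2}\cE,\qquad \|\zo\|^2_{L^2(k\Omega\cap B_{2\rho})}\le C\rho\,\cE .
\end{equation}
Rescaling \eqref{fried} from $\Omega$ to $k\Omega$ we find
\begin{equation}\label{inner}
\|\zi\|^2_{L^2(k\Omega)}\le C\rho^2\cE,\qquad \|\zi\|_{L^1(\partial(k\Omega)\cap B_k)}\le Ck|\log k|^{1/2}\cE^{1/2}.
\end{equation}

The difference $Q_{k\Omega}[z]-\cE$ is a sum of integrals over subsets of $B_{2\rho}$. The only terms with two derivatives are products of $\nabla\zo$ and $\nabla\zi$. They are supported in $T_\rho$ and controlled by \eqref{cross}. Every other term contains an undifferentiated factor $\zo$ or $\zi$, and is $O(\rho^{1/2}\cE)=O(k^{1/8}\cE)$ by \eqref{mean} and \eqref{inner}. This proves \eqref{split1}.

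In \eqref{green} only $\partial(k\Omega)\cap B_k$ contributes. This set has length $O(k)$, and $z=\bar z+\zi$ on it. By \eqref{sigma0} and $\int\nu_1=0$, the left-hand side of \eqref{split2} is at most $Ck\big(k|\bar z|+\|\zi\|_{L^1(\partial(k\Omega)\cap B_k)}\big)$. Now \eqref{split2} follows from \eqref{mean} and \eqref{inner}.
\end{proof}

We can now answer the question raised in the introduction. The mechanism is visible in \eqref{sigma0} and \eqref{G}. Since $G'(0)=0$, the unperturbed Rayleigh wave acquires an energy of order $k^3$ only, and this energy is positive. Relaxing the transverse surface stress $-s$ lowers the energy by a term of order $s^2k^2$, and $s$ vanishes precisely when $\lambda=0$.

\begin{thm}\label{thm:low}
Let $\lambda>-2/3$ and let $\Omega$ be a local deformation of $\Pi$. There is $k_0>0$ such that the following holds for $0<k<k_0$.
\begin{itemize}
\item[(i)] If $\lambda=0$, then $N(k,\Omega)=0$.
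\item[(ii)] If $\lambda\ne0$, then $N(k,\Omega)=1$, and the eigenvalue $\omega^2(k)$ satisfies
\[
\frac{\omega^2(k)}{k^2}=c_R^2-\beta k^4+o(k^4),\quad k\to0,\qquad
\beta:=\frac{s^4\,\cP(\Omega)^2}{4c_R^2\|R\|^4}>0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
We consider $A_{1,k\Omega}$ and abbreviate $Q:=Q_{k\Omega}$ and $\cP:=\cP(\Omega)$.

\emph{Step 1.} By \eqref{split1} and density, $Q\geq0$ on the kernel of $\ell$ in $H^1(k\Omega;\R^3)$ for small $k$. This subspace has codimension one, so $N(k,\Omega)\le1$. Next, $(1_\Omega-1_\Pi)y=-|y|$ on the symmetric difference $\Omega\triangle\Pi$, which has positive measure. Hence \eqref{G} gives
\begin{equation}\label{QR}
Q[R]=\int_{\R^2}(1_{k\Omega}-1_\Pi)G'=2m_0k^3\int_{\Omega\triangle\Pi}|y|+O(k^4)\ \ge\ ck^3
\end{equation}
for small $k$. Given $u\in\cD(k\Omega)$, put $t:=\ell(u)$ and apply Lemma~\ref{lem:split} to $z:=u-tR$. We have
\begin{equation}\label{expand}
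Q[u]=t^2Q[R]+2tQ(R,z)+Q[z].
\end{equation}

\emph{Step 2.} Let $\lambda=0$, so that $s=0$. By \eqref{split1}, \eqref{split2} and \eqref{QR},
\[
Q[u]\ge ck^3t^2-2Ck^{7/4}|t|\cE^{1/2}+\tfrac12\cE\ge\big(ck^3-2C^2k^{7/2}\big)t^2\ge0
\]
for small $k$, uniformly in $u$. As $\cD(k\Omega)$ is dense in $H^1(k\Omega;\R^3)$, (i) is proved.

\emph{Step 3.} Let $\lambda\ne0$. We bound the eigenvalue from above. Choose $U\in\cD(\Omega)$ with $\int_{\partial\Omega}\nu_1U_1=S_\Omega[U]=:\cP'>0$. By \eqref{P} and a normalisation of $U$, the number $\cP'$ can be taken arbitrarily close to $\cP$. For $z_k:=skU(\cdot/k)$ formulae \eqref{W}, \eqref{sigma0} and \eqref{green} give
\[
Q[z_k]=s^2\cP'k^2+O(k^3),\qquad Q(R,z_k)=-s^2\cP'k^2+O(k^3).
\]
With \eqref{QR} we obtain $Q[R+z_k]=-s^2\cP'k^2+O(k^3)$. Apply Lemma~\ref{lem:trial} with $L=1$ and $\eta:=s^2\cP'k^2/(2q\|R\|^2)$. The result is
\[
\frac{Q[u_\eta]}{\|u_\eta\|^2}=\frac{-\frac12s^2\cP'k^2+O(k^3)}{\|R\|^2\eta^{-1}+O(1)}=-\frac{s^4\cP'^2}{4q\|R\|^4}\,k^4+O(k^5).
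\]
Thus $N(k,\Omega)=1$ for small $k$, and $\omega^2(k)/k^2\le q-\beta k^4+o(k^4)$.

\emph{Step 4.} It remains to prove the matching lower bound. We write $\eps_k$ for various quantities which are independent of $u$ and tend to zero with $k$. By scaling, $|\int\nu_1\zi_1|^2\le k^2\cP\,S_{k\Omega}[\zi]$. Also $2Ck^{7/4}|t|\cE^{1/2}\le k^{3/4}\cE+C^2k^{11/4}t^2$. So \eqref{QR}, \eqref{expand} and Lemma~\ref{lem:split} imply
\begin{align*}
Q[u]&\ge(1-\eps_k)\big(Q_\Pi[\zo]+S_{k\Omega}[\zi]\big)-2k|st|\big(\cP\,S_{k\Omega}[\zi]\big)^{1/2}-\eps_kk^2t^2\\
&\ge(1-\eps_k)Q_\Pi[\zo]-(s^2\cP+\eps_k)k^2t^2 .
\end{align*}
Let $f\in H^1(\R)$ be the Rayleigh amplitude of $\zo+tR\in\cD(\Pi)$. Then $f(1)=t$, and $Q_\Pi[\zo]\ge q\|R\|^2\|f'\|^2$ by \eqref{half}. Since $u=\zo+tR$ for $|x|>1$,
\[
\|u\|^2\ge\|R\|^2\int_{|x|>1}f^2\dd x\ge\|R\|^2\|f\|^2-C\big(t^2+\|f'\|^2\big).
\]
Fix $\beta'>\beta$. Using $t^2\le\|f\|\,\|f'\|$ we arrive at
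\begin{align*}
Q[u]+\beta'k^4\|u\|^2&\ge\|R\|^2\big((q-\eps_k)\|f'\|^2+\beta'k^4\|f\|^2\big)-(s^2\cP+\eps_k)k^2t^2\\
&\ge\big(2\|R\|^2\sqrt{q\beta'}-s^2\cP-\eps_k\big)k^2t^2 .
\end{align*}
This is non-negative for small $k$, because $2\|R\|^2\sqrt{q\beta}=s^2\cP$. Hence $\omega^2(k)/k^2\ge q-\beta'k^4$ for small $k$, and (ii) follows.
\end{proof}

\section{Discrete spectrum of $A_{k,\Omega}$ for larger $k$}

For $\lambda>0$ the fundamental mode has no low-frequency cut-off, and one might expect it to persist for all $k$. We show in this section that it need not. The examples are domains
\[
\Omega_{\delta h}:=\{(x,y)\colon y>\delta h(x)\},\qquad 0\ne h\in C_0^\infty(\R;\R),
\]
with small $\delta>0$. According to \eqref{sigma0} and \eqref{green}, the Rayleigh wave loads such a surface to first order by $\delta\cL_h$, where
\[
\cL_h(u):=\int_\R\big(-sh'u_1+qrhu_2-qr^2hu_3\big)\big|_{y=0}\dd x .
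\]
Note that $\cL_h(R)=0$. In the variables \eqref{rot}, and in view of $qr^2-s=p$, one has $\cL_h(u)=\int\overline{\hat h(\xi)}\,F^\xi\dd\xi$ with
\[
F^\xi=F^\xi(\varphi,\psi,\chi):=qr\varphi_0-\frac{s\xi^2+qr^2}K\,\psi_0+\frac{p\xi}K\,\chi_0 .
\]
For $\xi\ne0$ the form $Q^\xi$ is coercive on $H^1(\R_+;\C^3)$ by \eqref{fibre}. Therefore
\[
\Lambda(\xi):=\sup_{(\varphi,\psi,\chi)\ne0}\frac{|F^\xi|^2}{Q^\xi[\varphi,\psi,\chi]},\qquad m(\xi):=m_0-\Lambda(\xi)
\]
are even and continuous on $\R\setminus\{0\}$. The essential point is that $m$ changes sign.

\begin{lem}\label{lem:symbol}
Let $\lambda>0$. Then $|m(\xi)|\le C\min\{\xi^2,|\xi|\}$, $m(\xi)\to-\infty$ as $|\xi|\to\infty$, and $m(1)>0$.
\end{lem}

\begin{proof}
\emph{Step 1.} We bound $\Lambda$ from above. Write
\[
E_K-q\|\cdot\|^2=K^{-2}\big(E_K-qK^2\|\cdot\|^2\big)+\xi^2K^{-2}E_K .
\]
With $\Phi:=(\varphi_0,\psi_0)$, the inequalities \eqref{imp1} and \eqref{imp0} give
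\[
Q^\xi\ge\frac{|\varphi_0-r\psi_0|^2}{KM}+\frac{\xi^2}K\langle Z(0)\Phi,\Phi\rangle+\sqrt{K^2-q}\,|\chi_0|^2 .
\]
By \eqref{alg} we have $s/(qr)=r-1/\tau$ and $p/(qr)=1/\tau$. Hence
\[
\frac{F^\xi}{qr}=\frac{\varphi_0-r\psi_0}{K^2}+\frac{\xi^2}{K^2}(\varphi_0-g\psi_0)+\frac\xi{\tau K}\chi_0,\qquad
g:=\frac r{K+1}+\Big(r-\frac1\tau\Big)K .
\]
The quadratic form of $Z(0)^{-1}$ takes the value $g+(g-1)^2/(2-2\gamma)$ at $(1,-g)$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{upper}
\frac{\Lambda(\xi)}{q^2r^2}\le\frac M{K^3}+\frac{\xi^2}{K^3}\Big(g+\frac{(g-1)^2}{2(1-\gamma)}\Big)+\frac{\xi^2}{\tau^2K^2\sqrt{K^2-q}} .
\end{equation}
As $m_0=q^2r^2M$, it follows that $m(\xi)\ge-C\min\{\xi^2,|\xi|\}$.

\emph{Step 2.} Lower bounds for $\Lambda$ come from two choices of $\hat u$. First let $\hat u_1=0$, and let $(\hat u_2,\hat u_3)$ be the decaying solution from the proof of Lemma~\ref{lem:line} with $t=q$ and boundary values $(1,0)$. Then $F^\xi=qr$ and $Q^\xi=M^{-1}+\xi^2\|\hat u\|^2$, so $m(\xi)\le C\xi^2$. Of course also $m\le m_0$. Secondly, for $\hat u=(e^{-|\xi|y},0,0)$ and $|\xi|\ge1$ we have $|F^\xi|=s|\xi|$ and $Q^\xi\le C|\xi|$. Since $s>0$, this shows that $m(\xi)\to-\infty$.

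\emph{Step 3.} Let $\xi=1$. Then $K=\sqrt2$, $K^2-q=p$, and
\[
g=(2\sqrt2-1)r-\frac{\sqrt2}\tau=(2\sqrt2-1)\sqrt{1+\tau^2}-\frac{\sqrt2}\tau
\]
is an increasing function of $\tau$. Inserting $M=r+\tau/2$ into \eqref{upper} we get
\begin{equation}\label{m1}
\frac{2m(1)}{q^2r^2}\ge\Big(1-\frac{\sqrt2}4\Big)\tau+\frac1\tau-\frac1{\tau^2\sqrt p}-\frac{(g-1)^2}{2\sqrt2\,(1-\gamma)} .
\end{equation}
We determine the range of the parameters. From $s>0$ we have $r\tau>1$, that is, $\tau^2(1+\tau^2)>1$, whence $\tau>0.786$. Furthermore, $0<\gamma<1/2$, so $q(2+\tau^2)=4(1-\gamma)$ lies in $(2,4)$. The left-hand side, with $\tau^2=q^2/(4-4q)$, increases with $q$. It is less than $2$ at $q=0.76$ and greater than $4$ at $q=0.913$. Thus $0.76<q<0.913$, and consequently
\[
0.786<\tau<1.55,\qquad \sqrt p>1.04,\qquad 1-\gamma\ge\max\{0.5,\ 0.19(2+\tau^2)\}.
\]
The first three terms on the right of \eqref{m1} are together at least
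\[
H(\tau):=0.646\,\tau+\frac1\tau-\frac1{1.04\,\tau^2},
\]
and $H$ is increasing for $0<\tau<1.9$. By the monotonicity of $H$ and $g$, evaluation at the endpoints of three intervals gives the following bounds.
\[
\begin{array}{c|c|c|c|c}
\tau&H(\tau)\geq&|g-1|\leq&1-\gamma\geq&(g-1)^2/(2\sqrt2(1-\gamma))\leq\\\hline
[0.786,\,1.1]&0.22&0.48&0.5&0.17\\
{}[1.1,\,1.35]&0.82&1.03&0.5&0.76\\
{}[1.35,\,1.55]&1.08&1.47&0.72&1.07
\end{array}
\]
In each row the bound for $H$ exceeds the last entry. Hence $m(1)>0$.
\end{proof}

\begin{lem}\label{lem:shallow}
Let $\lambda>0$ and $I(h):=\int_\R m(\xi)|\hat h(\xi)|^2\dd\xi$. For all sufficiently small $\delta>0$,
\[
N(1,\Omega_{\delta h})=0\quad\text{if }I(h)>0,\qquad N(1,\Omega_{\delta h})=1\quad\text{if }I(h)<0 .
\]
In the first case the admissible range of $\delta$ depends only on $\lambda$, on bounds for the support and the $C^1$-norm of $h$, and on a positive lower bound for $I(h)$.
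\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{Lh}
\Lambda_h:=\int_\R\Lambda|\hat h|^2\dd\xi=\sup_{z\in\cD(\Pi)}\big(-2\cL_h(z)-Q_\Pi[z]\big).
\end{equation}
Indeed, the inequality $\geq$ holds in each fibre. For the converse take the maximiser in each fibre for $\xi$ in a compact subset of $\R\setminus\{0\}$, pass to the real part of the resulting $H^1$-field, and use density. Since $\cL_h(R)=0$ and $Q_\Pi(R,\cdot)=0$, it follows that $\cL_h(z)^2\le\Lambda_hQ_\Pi[z]$ on $\cX(\Pi)$. Moreover, $I(h)=m_0\|h\|^2-\Lambda_h$.

Fix $\zeta_0\in C_0^\infty(\R)$ with $\zeta_0(0)=1$. For small $\delta$ the map $(x,y)\mapsto(x,y+\delta h(x)\zeta_0(y))$ is a diffeomorphism of $\Pi$ onto $\Omega_{\delta h}$, and it is the identity outside a fixed disc $B$. Let $\tilde z\in\cX(\Pi)$ be the pull-back of $z\in\cX(\Omega_{\delta h})$, and let $Q:=Q_{\Omega_{\delta h}}$. On the boundary, $\nu$ times the length element equals $(\delta h',-1)\dd x$. A change of variables, together with \eqref{sigma0}, \eqref{G} and \eqref{green}, gives
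\begin{equation}\label{three}
\begin{split}
Q[z]&=Q_\Pi[\tilde z]+O(\delta)\|\tilde z\|^2_{H^1(\Pi\cap B)},\\
Q(R,z)&=\delta\cL_h(\tilde z)+O(\delta^2)\|\tilde z\|_{H^1(\Pi\cap B)},\\
Q[R]&=-\int_\R G(\delta h)\dd x=m_0\delta^2\|h\|^2+O(\delta^3).
\end{split}
\end{equation}
Put $\ell(u):=f_u(x_0)$ with $x_0$ to the right of $B$. For $u\in\cD(\Omega_{\delta h})$ write $u=tR+z$ with $t:=\ell(u)$, and set $\cE:=Q_\Pi[\tilde z]$. Then \eqref{loc} applies to $\tilde z$, and \eqref{three} yields
\[
Q[u]\ge t^2\delta^2\big(m_0\|h\|^2-C\delta\big)-2|t|\delta\big(\Lambda_h^{1/2}+C\delta\big)\cE^{1/2}+(1-C\delta)\cE\ge t^2\delta^2\big(I(h)-C'\delta\big).
\]
The constants depend only on $\lambda$ and on bounds for the support and the $C^1$-norm of $h$. This settles the case $I(h)>0$. Taking $t=0$ we also see that $N(1,\Omega_{\delta h})\le1$ for small $\delta$, whatever the sign of $I(h)$.

If $I(h)<0$, then by \eqref{Lh} there is $\tilde z\in\cD(\Pi)$ with $m_0\|h\|^2+2\cL_h(\tilde z)+Q_\Pi[\tilde z]<0$. By \eqref{three} the corresponding field $z$ satisfies $Q[R+\delta z]<0$ for small $\delta$. Lemma~\ref{lem:trial} with small $\eta$ then provides a field in $H^1$ on which $Q$ is negative.
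\end{proof}

Superposing corrugations on well separated scales now produces the stop bands.

\begin{thm}\label{thm:stop}
Let $\lambda>0$ and $n\in\mathbb N$. There are $h\in C_0^\infty(\R;\R)$, $\delta_0>0$, and wave numbers $0<k_1'<k_1<k_2'<\dots<k_n<k_{n+1}'$ such that for $0<\delta<\delta_0$
\[
N(k_j',\Omega_{\delta h})=1\quad(1\le j\le n+1),
\]
while $N(k,\Omega_{\delta h})=0$ for all $k$ in a neighbourhood of $\{k_1,\dots,k_n\}$.
\end{thm}

\begin{proof}
We have $k\Omega_{\delta h}=\Omega_{\delta h_k}$ with $h_k(x):=kh(x/k)$, and
\[
I(h_k)=k^3\int_\R m(\xi/k)|\hat h(\xi)|^2\dd\xi
\]
depends continuously on $k$. By Lemma~\ref{lem:shallow} it suffices to find $h$ with $I(h_{k_j})>0$ and $I(h_{k_j'})<0$ for all $j$.

Use Lemma~\ref{lem:symbol} to fix $\xi_*>1$ with $m(\xi_*)<0$. Take $h_*\in C_0^\infty(\R;\R)$ with $\|h_*\|=1$, and for $T>\xi_*$ and $L>0$ put
\[
h(x):=L^{-1/2}h_*(x/L)\sum_{i=1}^{n+1}T^{-3i/4}\cos(T^ix),\qquad k_j:=T^j,\qquad k_j':=T^j/\xi_* .
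\]
The function $m$, extended by $m(0)=0$, is continuous and grows at most linearly, and $\hat h_*$ decays rapidly. Hence for each fixed $k$
\[
\lim_{L\to\infty}I(h_k)=\frac{k^3}2\sum_{i=1}^{n+1}T^{-3i/2}m(T^i/k).
\]
Let $k=T^j/\xi_0$ with $\xi_0\in\{1,\xi_*\}$. We use $|m(\xi)|\le C|\xi|$ for the terms with $i>j$ and $|m(\xi)|\le C\xi^2$ for those with $i<j$. The sum then equals
\[
T^{-3j/2}\big(m(\xi_0)+O(T^{-1/2})\big),\qquad T\to\infty .
\]
Since $m(1)>0>m(\xi_*)$, the required signs are obtained by choosing first $T$ and then $L$ large.
\end{proof}

We close with the observation that for smooth graphs every stop band is bounded, including the low-frequency one for $\lambda=0$. The guiding effect of curvature is known from the asymptotic theory in \cite{ACW07}; we include a short variational proof. It applies to every $\Omega_{\delta h}$, since $h''>0$ somewhere.

\begin{thm}\label{thm:high}
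Let $\lambda>-2/3$, and let $\Omega$ be a local deformation whose boundary contains a smooth arc along which $\Omega$ is convex with curvature $\varkappa>0$. Then $N(k,\Omega)\to\infty$ as $k\to\infty$.
\end{thm}

\begin{proof}
Let $\Gamma(l)$ be an arc length parametrisation of a compact subarc, with inner normal $\mathbf n(l)$. In $k\Omega$ we use the coordinates $k\Gamma(l)+y\,\mathbf n(l)$, $0<y<\eps k$, with a fixed small $\eps$. The area element is $(k-y\varkappa)\dd l\dd y$.

For smooth $f$ supported inside the subarc consider the field with in-plane part $f(l)v(y)\mathbf n(l)$ and third component $f(l)w(y)$. Let $u_f$ be its product with a cut-off function of $y/k$ which equals one near zero; the cut-off causes only exponentially small errors. Besides the strains of $fR$, the field has the tangential strain $-\varkappa fv/(k-y\varkappa)$ and two shear strains of order $f'/k$, which enter $W_1$ only through their squares. Up to terms of order $k^{-2}e^{-by}$, the density $W_1(u_f)-q|u_f|^2$ therefore equals $f^2(G'-2\varkappa\sigma_1v/k)$. Since $\int_0^\infty G'=0$ and $\int_0^\infty yG'=-\int_0^\infty G$, we obtain
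\[
Q_{k\Omega}[u_f]=-C_0\int\varkappa f^2\dd l+O(k^{-1})\|f\|^2_{H^1},\qquad C_0:=\int_0^\infty(2\sigma_1v-G)\dd y .
\]
The explicit formulae for $v$, $\sigma_1$ and $G$ give
\[
C_0=\frac{(4-q)(\tau^2-s)}{2b(a+b)}=\frac{4-q}2>0,
\]
where $\tau^2-s=b(a+b)$ by \eqref{alg}. Thus, for any finite-dimensional space of functions $f$, the form $Q_{k\Omega}$ is negative definite on the corresponding fields $u_f$ once $k$ is large enough.
\end{proof}

\end{document}
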